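\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\operatorname{SO}_2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lippi}{\operatorname{Lip}_{+}^{\operatorname{inj}}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\avg}[1]{\langle #1\rangle}

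\begin{document}
\title{Maps of minimal distortion between arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elastic energy $\int\dist^2(d\phi,\SO)$ is not weakly lower semicontinuous. We prove that it nevertheless has a minimizer in every homotopy class of maps from a compact Riemannian surface to a closed one. For closed surfaces, rescaling the target produces at most one phase transition. Below the critical scale the minimizers are flexible. At and above it they are smooth except at conical points, whose number is determined by the topology and is zero in the class of an orientation-preserving diffeomorphism. Bodies with a free boundary are always in the second phase. For maps from a Riemannian sphere onto a round one, the critical radius is $1/(2\mu_1)$, where $\mu_1$ is the first Dirac eigenvalue of the body. We then answer questions of Shachar on the attainment of his area bound, and solve his embedding problem at every compression ratio for nearly isometric closed surfaces.
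\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting}
Let $(\M,\g)$ and $(\N,\h)$ be connected, oriented, smooth Riemannian surfaces, with areas $V_\M$ and $V_\N$. Unless stated otherwise, $\M$ is compact with smooth, possibly empty, boundary, and $\N$ is closed. The distortion of a map $\phi:\M\to\N$ is
\[
E(\phi)=\frac1{V_\M}\int_\M\dist^2(d\phi,\SO),
\]
where $\SO$ stands for the orientation-preserving linear isometries $T_x\M\to T_{\phi(x)}\N$. This is the model energy of incompatible elasticity \cite{ESK,LP,KMS}, in which $\M$ is a body and $\N$ is the ambient space. We study the most basic question about it:
\begin{quote}
Is there a map of least distortion, and what does it look like?
\end{quote}
The direct method does not answer this question, because the density is not quasiconvex \cite{Sil}. A minimizing sequence could develop finer and finer oscillations in the compressed part of the body, while converging in the rest.

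Shachar \cite{Sh} raised the question for the class $\Lippi(\M,\N)$ of almost everywhere injective Lipschitz maps with non-negative Jacobian. Denote the infimum of $E$ on this class by $E_{\M,\N}$. For $V_\N\le V_\M$ he proved that
\begin{equation}\label{eq:shachar}
E_{\M,\N}\ge F(V_\N/V_\M),\qquad
F(s)=\begin{cases}1-2s,& s\le 1/4,\\ 2(\sqrt s-1)^2,& s\ge 1/4.\end{cases}
\end{equation}
He deduced that homotheties are optimal when $V_\N/V_\M\ge1/4$, and found a phase transition at $1/4$ for disks. The bound \eqref{eq:shachar} involves only the areas, and it identifies minimizers only when it is attained.

We treat arbitrary pairs of surfaces. In place of injectivity we fix a homotopy class $\Hc$, by which we mean the closure in $W^{1,2}(\M,\N)$ of a homotopy class of smooth maps. A body in the Euclidean or the hyperbolic plane corresponds to the trivial class of maps into a closed quotient. We return to embeddings in Section~\ref{sec:introemb}.

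\subsection{Existence of minimizers and the phase transition}
Our main result is the following.

\begin{theorem}\label{thm:exist}
Every homotopy class of maps $\M\to\N$ contains a minimizer of $E$. If $\M$ is closed, it contains a Lipschitz minimizer.
\end{theorem}

Nothing is assumed about curvature, genus or degree. The same statement for the Dirichlet energy is false, since there is no harmonic map of degree one from a torus to a sphere \cite{EW}.

To describe the minimizers, split a linear map between oriented Euclidean planes into its complex-linear and antilinear parts, $A=A^++A^-$. Let $|A^\pm|$ be their operator norms, and let $\|A\|$ be the Euclidean norm of $A$. With $u=2|A^+|$ and $v=2|A^-|$,
\begin{equation}\label{eq:alg}
2\|A\|^2=u^2+v^2,\qquad 4\det A=u^2-v^2,\qquad \dist^2(A,\SO)=\|A\|^2-2u+2 .
\end{equation}
If $\det A\ge0$, then $u$ is the sum of the singular values. For $A=d\phi$ we write $u_\phi$, $v_\phi$, $J\phi$ and $\partial\phi=(d\phi)^+$.

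Let $\lam\N=(\N,\lam^2\h)$, and let $E^\lam(\phi)$ be the distortion of $\phi$ as a map into $\lam\N$. We always measure $d\phi$ with the unscaled metric $\h$. By \eqref{eq:alg},
\begin{equation}\label{eq:split}
E^\lam(\phi)=1-\frac{2\lam^2}{V_\M}\int_\M J\phi+\frac1{V_\M}\int_\M(\lam u_\phi-1)^2 .
\end{equation}

The form $\partial\phi$ is a section of the Hermitian line bundle $L_\phi=\Hom_\C(T\M,\phi^*T\N)$. A section of $L_\phi$ is \emph{holomorphic} if the $(0,1)$-part of its Levi-Civita derivative vanishes; see \eqref{eq:hol}.

\begin{definition}
Let $t>0$. A map $\phi\in W^{1,q}_{\rm loc}(\M^\circ,\N)$, $q>2$, is \emph{taut at level $t$} if there are a holomorphic section $P\not\equiv0$ of $L_\phi$ and a constant $\kappa\ge0$ such that
\begin{equation}\label{eq:taut}
2\,\partial\phi=\kappa P+t\frac{P}{|P|}\qquad\text{a.e.}
\end{equation}
It is \emph{strictly taut} if $\kappa>0$. Note that $u_\phi=t+\kappa|P|$.
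\end{definition}

\begin{proposition}\label{prop:taut}
Let $\phi$ be taut. The zeros of $P$ are isolated in $\M^\circ$, and $\phi$ is smooth away from them. In conformal charts centered at a zero of order $m$, the map $\phi$ is the sum of $c\,z^{m+1}/|z|^m$, with $c\neq0$, and a $C^1$ function. If $\M$ is closed, the orders of the zeros add up to $\deg\phi\cdot\chi(\N)-\chi(\M)$.
\end{proposition}

For closed $\M$ we define the \emph{critical scale} of $\Hc$ by
\[
\lam_c=1/\Lambda\in(0,\infty],\qquad \Lambda=\inf\Big\{\max_\M u_\phi \;:\; \phi\in\Hc\text{ smooth}\Big\}.
\]

\begin{theorem}\label{thm:closed}
Let $\M$ be closed, and let $\Hc$ have degree $n$.
\begin{enumerate}
\item If $\lam\le\lam_c$, then $\min_\Hc E^\lam=1-2n\lam^2V_\N/V_\M$, and the minimizers are the maps in $\Hc$ with $\lam u_\phi=1$ a.e.
\item If $\lam<\lam_c$, every smooth map in $\Hc$ with $\lam u_\phi<1$ is a uniform limit of Lipschitz minimizers.
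\item If $\lam=\lam_c$, every minimizer is taut at level $\Lambda$, with $\kappa=0$.
\item If $\lam>\lam_c$, then $\min_\Hc E^\lam>1-2n\lam^2V_\N/V_\M$. Every minimizer is strictly taut at level $1/\lam$, and every minimizing sequence is precompact in $W^{1,2}$.
\end{enumerate}
In particular, if $\Hc$ contains an orientation-preserving diffeomorphism and $\lam\ge\lam_c$, all the minimizers are smooth.
\end{theorem}

\begin{theorem}\label{thm:boundary}
Let $\partial\M\ne\emptyset$ and $\lam>0$. Then $E^\lam$ attains its minimum on $\Hc$. Every minimizer is strictly taut at level $1/\lam$, and every minimizing sequence is precompact in $W^{1,2}$.
\end{theorem}

Thus the two phases never coexist. However inhomogeneous the metrics are, the transition takes place at all points of a closed body simultaneously, and it never takes place in a body with a free boundary.

\subsection{Exact solutions}
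For three model targets the problem can be solved explicitly, or reduced to a familiar one.

\begin{theorem}\label{thm:exact}
\begin{enumerate}
\item Let $\M$ be a sphere with any metric, let $\N$ be the unit round sphere, and let $\Hc$ have degree one. Let $\mu_1$ be the smallest positive eigenvalue of the Dirac operator $D$ of $\M$. Then
\[
\lam_c=\frac1{2\mu_1}.
\]
For $\lam>\lam_c$,
\[
\min_\Hc E^\lam=1-\frac{8\pi\lam^2}{V_\M}+\frac{\lam^2}{V_\M}\min\int_\M|\psi|^4,
\]
where $\psi$ ranges over the smooth non-zero solutions of $2D\psi=(\lam^{-1}+|\psi|^2)\psi$.
\item Let $\M$ be a torus with metric $\rho^2|dz|^2$, let $\N$ be a flat torus, and let $\Hc$ contain the map $z\mapsto\alpha z+\beta\bar z$, where $\alpha>0$. Let $\rho_0$ be the mean of $\rho$ with respect to $|dz|^2$. Then $\lam_c=\rho_0/(2\alpha)$. For $\lam\ge\lam_c$ the minimizer is unique up to translations, and equals
\[
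\alpha z+\beta\bar z+\lam^{-1}\nabla\varphi,\qquad \Delta\varphi=\rho-\rho_0 .
\]
Here $\nabla$ and $\Delta$ are Euclidean.
\item Let $\M$ be a disk with any metric. The least distortion of a map $\M\to\R^2$ is exactly half the infimum of the distortion of holomorphic maps $\M\to\R^2$.
\end{enumerate}
\end{theorem}

\subsection{Embeddings}\label{sec:introemb}
Minimizers in a homotopy class can fold. In Theorem~\ref{thm:exact}(2) take $\beta=0$, $\lam=\lam_c$, and $\rho$ depending only on $\operatorname{Re}z$. The Jacobian then has the sign of $2\rho-\rho_0$. So our results do not decide whether $E_{\M,\N}$ is attained for every pair of surfaces. They do decide it for an open set of pairs, and they answer the question in \cite{Sh} of whether \eqref{eq:shachar} is always attained when the area ratio is below $1/4$.

For diffeomorphic closed surfaces, let $\lam_*$ be the largest critical scale of a class of degree one.

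\begin{corollary}\label{cor:gap}
We have $\lam_*^2V_\N/V_\M\le1/4$, with equality if and only if there is an orientation-preserving homothetic diffeomorphism $\M\to\N$. If $\lam>\lam_*$ and $\lam^2V_\N/V_\M\le1/4$, then $E_{\M,\lam\N}>F(\lam^2V_\N/V_\M)$.
\end{corollary}

So the answer is negative for \emph{every} non-homothetic pair, on an interval of scales. In the setting of Theorem~\ref{thm:exact}(1), the first assertion is B\"ar's inequality $\mu_1^2V_\M\ge4\pi$ \cite{B92}. For stronger compressions the answer is positive.

\begin{proposition}\label{prop:bilip}
Let $\M,\N$ be compact, possibly with Lipschitz boundaries. Let $\phi_0:\M\to\N$ be a smooth orientation-preserving diffeomorphism with $\lam\max u_{\phi_0}<1$. Then a bi-Lipschitz homeomorphism $\M\to\lam\N$ attains the bound $F(\lam^2V_\N/V_\M)$. If $J\phi_0$ is constant, this homeomorphism can be chosen with constant singular values.
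\end{proposition}

This applies to $\N=\M$ for all $\lam<1/2$. In particular it answers the question about the square at the end of \cite{Sh}, for all the exponents $p\ge2$ considered there.

\begin{theorem}\label{thm:near}
Let $\N=(S,\h)$ be closed. There is a $C^\infty$-neighbourhood of $\h$ such that the following holds for every $\M=(S,\g)$ with $\g$ in it, and every $0<\lam\le1$. The infimum $E_{\M,\lam\N}$ equals the minimum of $E^\lam$ over all maps of degree one, and it is attained by a bi-Lipschitz homeomorphism. For $\lam\ge\lam_*$ every minimizer is a smooth diffeomorphism.
\end{theorem}

\paragraph{Related works}
The quasiconvex envelope of $\dist^2(\cdot,\SO)$ is due to \v Silhav\'y \cite{Sil}; see also \cite{MGK}. Dolzmann \cite{Dol} discusses gradient estimates for minimizers of the relaxed Euclidean problem. That the infimum of $E$ is positive in the absence of an isometric immersion was shown in \cite{LP,KMS}. We know of no earlier general existence theorem for the unrelaxed energy.

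The holomorphic section $P$ goes back to John's treatment of flat harmonic materials \cite{John}; see also \cite{CPSS}. Trapani and Valli \cite{TV} minimized $\int|\partial\phi|$ between negatively curved surfaces. Several of our arguments are modelled on classical ones: the count of zeros on \cite{EW}, the strict inequalities between degrees on \cite{BC}, and the analysis at $\lam_c$ on Hamilton's condition for extremal quasiconformal maps \cite{Ham}. The flexible phase uses convex integration with a determinant constraint \cite{MSv}, in the Baire category form of \cite{Kir}. For Euclidean domains, Proposition~\ref{prop:bilip} is within the scope of those methods.

Gauss maps of spinors appear in the spinor representation of surfaces \cite{Fr}. B\"ar \cite{B24} bounds $\mu_1$ from above using maps of non-zero degree to a sphere, through the sum of their singular values. Theorem~\ref{thm:exact}(1) shows that on two-spheres the corresponding bound for the signed sum $u$ is an identity.

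\paragraph{Structure of this paper}
In Section~\ref{sec:relaxed} we minimize the relaxed energy, and show that a minimizer is either strictly taut or satisfies $\lam u\le1$ everywhere. In Section~\ref{sec:slack} we analyze the second alternative and prove Theorems~\ref{thm:exist}, \ref{thm:closed} and~\ref{thm:boundary}. Section~\ref{sec:exact} contains the exact solutions, and Section~\ref{sec:emb} the results on embeddings. Section~\ref{sec:disc} lists some open questions.

\section{The relaxed functional}\label{sec:relaxed}
Put $t=1/\lam$, and define
\[
W_t(A)=(u-t)_+^2+t^2-2\det A,\qquad
\bar E_t(\phi)=\int_\M W_t(d\phi),\qquad I_t(\phi)=\int_\M(u_\phi-t)_+^2 .
\]
By \eqref{eq:alg}, $0\le W_t(A)\le\dist^2(A,t\SO)$, with equality on the right exactly when $u\ge t$. Moreover,
\begin{equation}\label{eq:growth}
\tfrac12\|A\|^2-3t^2\le W_t(A)\le\|A\|^2+2t^2 .
\end{equation}
Hence $\bar E_t\le t^2V_\M E^\lam$, with equality for maps satisfying $u_\phi\ge t$ a.e. If $\M$ is closed, $\bar E_t-I_t$ is constant on each class, and we set $e(t)=\inf_\Hc I_t$.

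\subsection{Weak limits}
Embed $\N$ isometrically in $\R^\ell$. By the \emph{spherical case} we mean that $\M$ is closed and $\N$ is a sphere. We use the following known facts.
\begin{itemize}
\item Smooth maps are dense in $W^{1,2}(\M,\N)$ \cite{SU}. In the spherical case the class of $\phi$ is determined by the integer $\deg\phi=V_\N^{-1}\int J\phi$.
\item Outside the spherical case, the class is determined by the action on the fundamental group. It is not affected by modifications inside a disk, and a weakly convergent sequence eventually lies in the class of its limit \cite{SY,Wh}.
\item If $\phi_k\wto\phi$ in $W^{1,2}$, then after passing to a subsequence there are sets $Z\subset\M$ of arbitrarily small measure such that the $2\times2$ minors of $d\phi_k$ converge weakly in $L^1(\M\setminus Z)$ to those of $d\phi$ \cite{Zh}.
\end{itemize}
The Jacobian $J\phi$ is a combination of these minors, with coefficients that are smooth functions of $\phi$. So in the last statement $J\phi_k\wto J\phi$ in $L^1(\M\setminus Z)$ as well.

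\begin{lemma}\label{lem:lsc}
Let $\phi_k\wto\phi$ in $W^{1,2}(\M,\N)$.
\begin{enumerate}
\item $\liminf I_t(\phi_k)\ge I_t(\phi)$ and $\liminf\bar E_t(\phi_k)\ge\bar E_t(\phi)$.
\item If $\M$ is closed and $\deg\phi_k=n$, then $\liminf I_t(\phi_k)\ge I_t(\phi)+4V_\N(n-\deg\phi)$.
\item If $u_\phi>t$ a.e.\ and $E^\lam(\phi_k)\to E^\lam(\phi)$, then $\phi_k\to\phi$ strongly.
\end{enumerate}
\end{lemma}

\begin{proof}
We may pass to subsequences. Regard $a_k=2\partial\phi_k$ as a section of $\Hom(T\M,\R^\ell)$. It is linear in $d\phi_k$, with coefficients that converge boundedly a.e., so $a_k\wto a=2\partial\phi$ in $L^2$. The integrand of $I_t$ is $G(a)=(\|a\|/\sqrt2-t)_+^2$, which is convex. Hence its integral over any measurable set is lower semicontinuous. The same then holds for the integral of $W_t$ over $\M\setminus Z$. Since $W_t\ge0$, letting $|Z|\to0$ gives (1).

For $0<\delta<1$ we have $(u-t)_+^2\ge(1-\delta)u^2-t^2/\delta\ge4(1-\delta)\det A-t^2/\delta$. Using this on $Z$,
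\[
\liminf I_t(\phi_k)\ge\int_{\M\setminus Z}G(a)+4(1-\delta)\Big(nV_\N-\int_{\M\setminus Z}J\phi\Big)-\frac{t^2|Z|}{\delta}.
\]
Let $|Z|\to0$ and then $\delta\to0$ to obtain (2).

Under the assumptions of (3), $\limsup\bar E_t(\phi_k)\le\bar E_t(\phi)$. Therefore the non-negative functions $R_k=G(a_k)-G(a)-dG_a(a_k-a)$ satisfy
\[
\limsup\int_{\M\setminus Z}R_k\le\int_ZW_t(d\phi),
\]
so $R_k\to0$ in measure. Since $G$ is convex, and strictly convex near $a(x)$ for a.e.\ $x$, it follows that $a_k\to a$ in measure. Thus $u_{\phi_k}\to u_\phi$ in $L^1$. The last identity in \eqref{eq:alg} now gives $\int\|d\phi_k\|^2\to\int\|d\phi\|^2$.
\end{proof}

\subsection{Holomorphic sections and taut maps}
In conformal charts we write $\g=\rho^2|dz|^2$, $\h=\tau^2|d\zeta|^2$, and $\phi$ as $\zeta=f(z)$. Then
\[
u_\phi=2\tau(f)|f_z|/\rho,\qquad \nabla\xi=d\xi+\Gamma(f)\,\xi\,df,\qquad \Gamma=2\partial_\zeta\log\tau,
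\]
where $\xi$ is a vector field along $\phi$. We denote the linear and antilinear parts of $\nabla\xi$ by $\nabla^\pm\xi$. A section $P=p\,dz\otimes\partial_\zeta$ has norm $\tau(f)|p|/\rho$. It is holomorphic if
\begin{equation}\label{eq:hol}
p_{\bar z}+\Gamma(f)f_{\bar z}\,p=0
\end{equation}
in distributions. Integration by parts shows that this is equivalent to $\int\langle P,\nabla^+\xi\rangle=0$ for all $\xi$ with compact support in $\M^\circ$.

\begin{lemma}\label{lem:similar}
Suppose that $\phi$ satisfies $\int_{B_r}\|d\phi\|^2\le Cr^{2\gamma}$ on all disks $B_r$ in a chart, where $0<\gamma<1$. Let $P\in L^2$ be holomorphic. Then locally $p=e^sw$, where $w$ is a holomorphic function, $s_{\bar z}=-\Gamma(f)f_{\bar z}$, and the $C^\gamma$ norm of $s$ is bounded in terms of $C$ and the charts. The same holds if $\phi\in W^{1,q}$ and $P\in L^{q/(q-1)}$, $q>2$.
\end{lemma}

\begin{proof}
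By Morrey's lemma $\phi$ is H\"older continuous, so charts may be used in the target. Let $s$ be the Cauchy transform of $-\Gamma(f)f_{\bar z}$, restricted to a disk. Then $s\in W^{1,2}$, respectively $W^{1,q}$. Since $\int_{B_r}|f_{\bar z}|=O(r^{1+\gamma})$, we also have $s\in C^\gamma$. The product rule is therefore valid, and gives $(e^{-s}p)_{\bar z}=0$. Apply Weyl's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:taut}]
By Lemma~\ref{lem:similar} and connectedness, the zeros of $P$ are isolated, and the index of each one is its order as a zero of $w$. If $\M$ is closed, the indices add up to the Euler number of $L_\phi$, which is $\deg\phi\cdot\chi(\N)-\chi(\M)$.

Equation \eqref{eq:taut} reads
\begin{equation}\label{eq:tautloc}
2f_z=\kappa\,e^sw+\frac{t\rho}{\tau(f)}\,e^{i\operatorname{Im}s}\frac{w}{|w|}.
\end{equation}
Where $w\ne0$, if $f,s\in C^{k,\gamma}$, then Schauder estimates give $f\in C^{k+1,\gamma}$, and then $s\in C^{k+1,\gamma}$. So $f$ and $p$ are smooth there.

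At a zero of order $m$, the last term of \eqref{eq:tautloc} is $b(z)(z/|z|)^m$, with $b\in C^\gamma$ and $b(0)\ne0$. The function $(b(z)-b(0))(z/|z|)^m$ is in $C^\gamma$, and
\[
\partial_z\big(z^{m+1}/|z|^m\big)=\tfrac{m+2}{2}\,(z/|z|)^m .
\]
Hence $f-\frac{b(0)}{m+2}z^{m+1}/|z|^m$ is in $C^{1,\gamma}$.
\end{proof}

\subsection{Regularity of relaxed minimizers}
\begin{proposition}\label{prop:dichotomy}
Suppose that $\phi$ minimizes $\bar E_t$ in its class. Then $\phi\in W^{1,q}_{\rm loc}(\M^\circ)$ for all $q<\infty$. Either $\phi$ is strictly taut at level $t$, or $u_\phi\le t$ a.e.
\end{proposition}

\begin{proof}
We begin with Morrey's comparison argument \cite{Mor}. There is $\ep_0>0$ such that a loop $\sigma$ in $\N$ with $\int|\sigma'|^2d\theta\le\ep_0$ lies in a small chart. The cone over it is a map of the disk with Dirichlet integral at most $C\int|\sigma'|^2d\theta$.

Let $\mathcal D(r)=\int_{B_r}\|d\phi\|^2$ for concentric coordinate disks in $\M^\circ$, and choose $r_0$ with $\mathcal D(r_0)\le\ep_0$. For a.e.\ $r<r_0$, either $r\mathcal D'(r)>\ep_0\ge \mathcal D(r)$, or we may replace $\phi$ in $B_r$ by the cone over its trace. The new map lies in the same class. In the spherical case this is because $\int J\phi$ changes by less than $V_\N$, provided $\ep_0$ is small. By minimality and \eqref{eq:growth}, in both cases $\mathcal D(r)\le C(r\mathcal D'(r)+r^2)$. Integrating, we obtain
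\begin{equation}\label{eq:morrey}
\mathcal D(r)\le C(r/r_0)^{2\gamma},
\end{equation}
where $C$ and $\gamma\in(0,1)$ depend only on the metrics and on an upper bound for $t$.

Thus $\phi$ is continuous, and we may use variations $f+\ep\xi$ supported in a chart. They do not change $\int J\phi$. Differentiating $I_t$ gives $\int\langle P,\nabla^+\xi\rangle=0$, where
\[
P=(1-t/u_\phi)_+\,2\partial\phi\in L^2
\]
and $P=0$ wherever $u_\phi=0$. So $P$ is holomorphic, and it is continuous by Lemma~\ref{lem:similar}. Since $u_\phi\le t+|P|$, the derivative $f_z$ is locally bounded. The Calder\'on--Zygmund inequality gives $f\in W^{1,q}_{\rm loc}$ for all $q<\infty$. If $P\equiv0$, then $u_\phi\le t$. Otherwise $P$ has isolated zeros, and \eqref{eq:taut} holds with $\kappa=1$.
\end{proof}

\subsection{Changing the degree}
In the spherical case the degree is not weakly continuous. The next lemma shows that lowering it costs nothing, while raising it costs strictly less than $4V_\N$.

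\begin{lemma}\label{lem:surgery}
Assume the spherical case, and let $\phi\in W^{1,2}(\M,\N)$.
\begin{enumerate}
\item Suppose that $\phi$ is smooth near $x$ and $u_\phi(x)>0$. In every sufficiently small coordinate disk about $x$ we can modify $\phi$ so that the degree drops by one, and $u<t$ in the disk.
\item There is a map $\tilde\phi$ of degree $\deg\phi+1$ with $I_t(\tilde\phi)<I_t(\phi)+4V_\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\N$ conformally with $\C\cup\{\infty\}$. After a rotation of the Riemann sphere, any given point of $\N$ has coordinate $0$, and $\tau$ is comparable to $(1+|\zeta|^2)^{-1}$ with uniform constants.

(1) Let $x$ and $\phi(x)$ have coordinate $0$, and let $c=f_z(0)\ne0$. On $|z|\le r$ replace $f$ by
\[
\tilde f=f-cz+cr^2/\bar z .
\]
The two maps agree on $|z|=r$. Since $\tilde f_z=f_z-c=O(r)$ and $\tau$ is bounded, $u=O(r)$ in the disk. The original map omits $\infty$ there. The new one takes this value only at $0$, where $1/\tilde f$ is a smooth orientation-reversing local diffeomorphism. So the degree drops by one.

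(2) Center the chart at a Lebesgue point of $\|d\phi\|^2$. For small $r$ there is $r'\in(2r,3r)$ such that $\int|\partial_\theta\phi|^2d\theta\le Cr^2$ on $|z|=r'$. Choose the target coordinate so that $|f|\le Cr$ on this circle. Set $\tilde f=r^2/z$ on $|z|\le r$, and interpolate linearly along radii on $r\le|z|\le r'$.

The annulus carries Dirichlet energy $O(r^2)$. On the inner disk $\tilde f$ is conformal, so there $\int u^2=4\int J\tilde\phi=4V_\N-O(r^2)$. In particular the degree increases by one. On the same disk,
\[
\int u\ge c\int_{r^2<|z|<r}\frac{r^2}{|z|^2}\,dx\,dy\ge c\,r^2\log\frac1r
\]
for some $c>0$. Since $(u-t)_+^2\le u^2-2tu+t^2$, we get
\[
I_t(\tilde\phi)\le I_t(\phi)+4V_\N-2ct\,r^2\log\frac1r+Cr^2 .
\]
Take $r$ small.
\end{proof}

Let $e_n(t)$ be the infimum of $I_t$ in degree $n$. Smooth maps with $u\not\equiv0$ are dense, so part (1) gives
\begin{equation}\label{eq:monotone}
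e_{n-1}(t)\le e_n(t).
\end{equation}
In the spherical case, let $\Hc^+$ be the set of maps whose degree is at least that of $\Hc$. In all other cases let $\Hc^+=\Hc$. Then $e(t)=\inf_{\Hc^+}I_t$ whenever $\M$ is closed.

\begin{proposition}\label{prop:relaxed}
Every minimizing sequence for $\bar E_t$ in $\Hc$ has a subsequence converging weakly to a map $\phi\in\Hc^+$ that minimizes $\bar E_t$ in its own class. If $\M$ is closed, then $I_t(\phi)=e(t)$. If $\partial\M\neq\emptyset$ or $e(t)>0$, then $\phi\in\Hc$.
\end{proposition}

\begin{proof}
The sequence is bounded by \eqref{eq:growth}. Outside the spherical case, apply Lemma~\ref{lem:lsc}(1).

In the spherical case, let $n$ be the degree of $\Hc$, and put $m=n-\deg\phi$. Suppose that $m>0$. Lemma~\ref{lem:lsc}(2) gives $e_n(t)\ge I_t(\phi)+4mV_\N$, whereas $m$ applications of Lemma~\ref{lem:surgery}(2) give the opposite strict inequality. Thus $\deg\phi\ge n$. By \eqref{eq:monotone} and Lemma~\ref{lem:lsc}(1),
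\[
e_n(t)\le e_{\deg\phi}(t)\le I_t(\phi)\le e_n(t).
\]
If $e_n(t)>0$, then $\phi$ is strictly taut by Proposition~\ref{prop:dichotomy}. So it is smooth near some point, with $u_\phi>t$ there. Lemma~\ref{lem:surgery}(1) then gives $e_{\deg\phi-1}(t)<e_n(t)$, and \eqref{eq:monotone} forces $\deg\phi=n$.
\end{proof}

\section{Minimizers of the original functional}\label{sec:slack}
A strictly taut minimizer of $\bar E_t$ also minimizes $E^\lam$. It remains to analyze the alternative $u_\phi\le t$.

We use variations $\exp_\phi\xi$, where $\xi$ is a vector field along $\phi$ with $|\xi|\le1$. Let $\Pi_\xi$ be the parallel transport from $\exp_\phi\xi$ back to $\phi$. It is a complex-linear isometry. The Jacobi equation gives
\begin{equation}\label{eq:jacobi}
\Pi_\xi\,d(\exp_\phi\xi)=B_1(\phi,\xi)\,d\phi+B_2(\phi,\xi)\,\nabla\xi,
\end{equation}
where $B_1,B_2$ are smooth and equal to $\operatorname{Id}+O(|\xi|^2)$.

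\subsection{Bodies with boundary}
\begin{lemma}\label{lem:boundary}
If $\partial\M\ne\emptyset$, a map with $u_\phi\le t$ a.e.\ does not minimize $\bar E_t$ in its class.
\end{lemma}

\begin{proof}
Suppose that it does. Let $\xi$ be a $W^{1,2}$ vector field along $\phi$ with $|\xi|\le1$. We compare $\phi$ with $\phi_{\ep,\theta}=\exp_\phi(\ep e^{i\theta}\xi)$, average over $\theta$, and let $\ep\searrow0$.

The term of $J\phi_{\ep,\theta}$ that is linear in $\ep$ has zero average. By \eqref{eq:jacobi}, the average of $\int(J\phi_{\ep,\theta}-J\phi)$ is therefore at least
\[
\ep^2\int\big(|\nabla^+\xi|^2-|\nabla^-\xi|^2-C\|d\phi\|^2\big)-o(\ep^2),
\]
where $C$ depends only on $\N$.

Next, $\ep^{-1}(u_{\phi_{\ep,\theta}}-t)_+$ is bounded by a fixed $L^2$ function. Where $u_\phi<t$ it tends to zero. Where $u_\phi=t$ it tends to $2|\nabla^+\xi|(\cos(\theta-\theta_0))_+$, for some angle $\theta_0(x)$. The average of $(\cos\theta)_+^2$ is $1/4$, so the average of $I_t(\phi_{\ep,\theta})$ is at most $\ep^2\int|\nabla^+\xi|^2+o(\ep^2)$. Minimality now yields
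\begin{equation}\label{eq:stable}
\int|\nabla^+\xi|^2\le2\int|\nabla^-\xi|^2+2C\int\|d\phi\|^2 .
\end{equation}

Identify a collar of a boundary component conformally with $\{r_0<|z|\le1\}$. Let $\xi_0=\eta\,X\circ\phi$, where $\eta$ is a cutoff supported in the collar and $X$ is a smooth vector field on $\N$. We can choose them so that $|\xi_0|\le1$ and the trace of $\xi_0$ on $|z|=1$ is not zero. For $\xi=z^k\xi_0$ the right side of \eqref{eq:stable} is bounded independently of $k$. The left side is unbounded, because $\nabla^+\xi=kz^{k-1}dz\,\xi_0+z^k\nabla^+\xi_0$ and
\[
\frac1k\int k^2|z|^{2k-2}|\xi_0|^2\,dx\,dy\longrightarrow\frac12\int_{|z|=1}|\xi_0|^2>0 .\qedhere
\]
\end{proof}

\subsection{Below the critical scale}
\begin{lemma}\label{lem:smooth}
Let $\M$ be closed and $t>0$. Then $e(t)=0$ if and only if $t\ge\Lambda$.
\end{lemma}

\begin{proof}
If $t\ge\Lambda$, then $e(t)=0$ by the definition of $\Lambda$. Conversely, let $e(t)=0$ and $t'>t$. Propositions~\ref{prop:relaxed} and~\ref{prop:dichotomy} give $\phi\in\Hc^+\cap W^{1,8}$ with $u_\phi\le t$. On disks of radius $\ep$, the oscillation of $\phi$ is $O(\ep^{3/4})$ and the mean of $\|d\phi\|$ is $O(\ep^{-1/4})$.

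Mollify $\phi:\M\to\R^\ell$ in charts at scale $\ep$, patch with a partition of unity, and project to $\N$. Call the result $\phi_\ep$. The metrics, complex structures and tangent projections vary by $O(\ep^{3/4})$ over the disks involved, and the derivatives of the partition of unity contribute $O(\ep^{3/4})$. Hence $\partial\phi_\ep(x)$ differs by $O(\ep^{1/2})$ from an average of values of $\partial\phi$. For small $\ep$, the smooth map $\phi_\ep$ is homotopic to $\phi$ and satisfies $u<t'$.

If its degree is too large, perturb it so that $u\not\equiv0$, apply Lemma~\ref{lem:surgery}(1), and mollify again. After finitely many steps we have a smooth map in $\Hc$ with $u<t'$. Thus $\Lambda\le t$.
\end{proof}

In the next lemma $\M$ and $\N$ are compact, and may have Lipschitz boundaries.

\begin{lemma}\label{lem:convint}
Let $\phi_0:\M\to\N$ be smooth, with $u_{\phi_0}<t$ and $d\phi_0\ne0$ everywhere. Every uniform neighbourhood of $\phi_0$ contains a Lipschitz map $\phi$ with $u_\phi=t$ a.e. It is a limit, uniformly and in $W^{1,2}$, of equi-Lipschitz maps $\phi_0\circ\chi_k$, where $\chi_k$ are area-preserving diffeomorphisms of $\M$ that are isotopic to the identity.
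\end{lemma}

\begin{proof}
Let $X_0$ be the set of maps $\phi_0\circ\chi$, with $\chi$ as above, that satisfy $u<t$ everywhere. These maps are equi-Lipschitz, since $\|A\|^2=u^2-2\det A$ and their Jacobians are bounded by $\max|J\phi_0|$. Let $X$ be the uniform closure of $X_0$.

The map $d:X\to L^2$ is weakly continuous. Composing it with finite-rank projections shows that it is a pointwise limit of continuous maps. By Baire's theorem, its points of continuity are dense. We claim that every $\psi\in X_0$ is a uniform limit of maps $\psi'\in X_0$ with
\begin{equation}\label{eq:perturb}
\int\|d\psi'-d\psi\|^2\ge\frac1{40}\int(t-u_\psi)^2 .
\end{equation}
Granting this, let $\phi$ be a point of continuity, and let $\psi_k\in X_0$ tend to $\phi$. Choose corresponding maps $\psi_k'\to\phi$. Both sequences converge strongly, so \eqref{eq:perturb} gives $u_\phi=t$ a.e.

To prove the claim, fix $x_0\in\M^\circ$, and put $A=d\psi(x_0)$ and $\delta=t-u_\psi(x_0)$. Choose area-preserving coordinates centered at $x_0$ and orthonormal there, such that $Ae_1\ne0$. Let $b=\delta/(2|Ae_1|)$. Let $0\le\eta\le1$ be a cutoff in the unit disk such that $\eta^2$ has mean $1/2$.

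Consider the Hamiltonian $H=b\nu^{-2}\eta(x)\sin(\nu x_2)$ and its vector field $(\partial_2H,-\partial_1H)$. The two components are $O(\nu^{-1})$ and $O(\nu^{-2})$. So $\eta$ and $\nu x_2$ change by $O(\nu^{-1})$ along trajectories in unit time. The time-one map therefore satisfies
\[
d\chi=\operatorname{Id}-b\eta\sin(\nu x_2)\,e_1\otimes e_2+O(\nu^{-1}).
\]
The function $u$ is a seminorm on matrices, and equals $\|\cdot\|$ on matrices of rank one. Hence $u(A\,d\chi)\le t-\delta/2+O(\nu^{-1})$, and the mean of $\|A\,d\chi-A\|^2$ over the disk tends to $\delta^2/16$.

Fix a large $\nu$, and rescale $\chi$ to the coordinate disk $B_r$. For all small $r$ we obtain $\psi\circ\chi\in X_0$ and
\[
\int_{B_r}\|d(\psi\circ\chi)-d\psi\|^2\ge\frac1{20}\int_{B_r}(t-u_\psi)^2 .
\]
By Vitali's theorem there are finitely many disjoint such disks, as small as we like, that carry half of $\int(t-u_\psi)^2$. Modifying $\psi$ in all of them gives \eqref{eq:perturb}.
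\end{proof}

\subsection{At the critical scale}
\begin{lemma}\label{lem:critical}
Let $\M$ be closed and $\Lambda>0$. Every $\phi\in\Hc^+$ with $u_\phi\le\Lambda$ a.e.\ belongs to $\Hc$, and is taut at level $\Lambda$ with $\kappa=0$.
\end{lemma}

\begin{proof}
Since $I_\Lambda(\phi)=0$, Proposition~\ref{prop:dichotomy} gives $\phi\in W^{1,4}$. Put $a=2\partial\phi$. By \eqref{eq:jacobi},
\[
\mathcal F(\xi)=2\,\Pi_\xi\,\partial(\exp_\phi\xi)
\]
is a $C^1$ map from a neighbourhood of zero in $W^{1,4}(\phi^*T\N)$ to $L^4(L_\phi)$. It satisfies $\mathcal F(0)=a$ and $d\mathcal F_0=2\nabla^+$.

The $L^4$ estimate for $\partial_z$ shows that $\nabla^+$ has a finite-dimensional kernel and a closed range. The range is the annihilator of the space $\mathcal O$ of holomorphic sections of $L_\phi$. By Lemma~\ref{lem:similar}, these sections are continuous, and $\mathcal O$ is finite-dimensional because their orders of vanishing are bounded. Thus $L^4(L_\phi)=\operatorname{Range}\nabla^+\oplus\mathcal O$.

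Equip $\mathcal O$ with the $L^1$ norm, and let $\Lambda'\le\Lambda$ be the norm of the functional $P\mapsto\int\langle a,P\rangle$ on it. By the Hahn--Banach theorem this functional is represented by a section $a'$ with $\|a'\|_{L^\infty}=\Lambda'$. Then $a'-a\in\operatorname{Range}\nabla^+$.

Apply the inverse function theorem to $(\xi,Q)\mapsto\mathcal F(\xi)-Q$, where $Q\in\mathcal O$ and $\xi$ lies in a complement of the kernel. We obtain $C^1$ curves $\xi_\ep$ and $Q_\ep$ through zero with
\[
\mathcal F(\xi_\ep)=(1-\ep)a+\ep a'+Q_\ep .
\]
Differentiating at $\ep=0$ shows that the derivative of $Q_\ep$ lies in $\operatorname{Range}\nabla^+$, and so vanishes. Since $\dim\mathcal O<\infty$, it follows that $\|Q_\ep\|_{L^\infty}=o(\ep)$. For small $\ep>0$ the map $\exp_\phi\xi_\ep\in\Hc^+$ therefore satisfies
\[
u\le\Lambda-\ep(\Lambda-\Lambda')+o(\ep).
\]
If $\Lambda'<\Lambda$, then $e(t)=0$ for some $t<\Lambda$, contrary to Lemma~\ref{lem:smooth}.

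Hence there is a non-zero $P\in\mathcal O$ with $\int\langle a,P\rangle=\Lambda\int|P|$. Since $|a|\le\Lambda$ and $P$ has finitely many zeros, $a=\Lambda P/|P|$ a.e.

Finally, suppose that $\phi\notin\Hc$. Then Lemma~\ref{lem:surgery}(1) produces a map in $\Hc^+$ with $u\le\Lambda$ a.e.\ and $u<\Lambda$ on a disk. This contradicts what we have just proved.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:exist}, \ref{thm:closed} and~\ref{thm:boundary}}
Suppose first that $\partial\M\ne\emptyset$, or that $\M$ is closed and $t<\Lambda$. In the latter case $e(t)>0$ by Lemma~\ref{lem:smooth}. By Proposition~\ref{prop:relaxed}, $\bar E_t$ attains its minimum on $\Hc$. By Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:boundary}, all its minimizers are strictly taut, so they satisfy $u>t$ a.e. Hence $\bar E_t$ and $t^2V_\M E^\lam$ have the same minimum and the same minimizers.

A minimizing sequence for $E^\lam$ is then minimizing for $\bar E_t$. It is precompact by Proposition~\ref{prop:relaxed} and Lemma~\ref{lem:lsc}(3). Together with \eqref{eq:split}, this proves Theorem~\ref{thm:boundary} and Theorem~\ref{thm:closed}(4).

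Now let $\M$ be closed and $t\ge\Lambda$. By \eqref{eq:split}, $E^\lam\ge1-2n\lam^2V_\N/V_\M$ on $\Hc$, with equality exactly when $u=t$ a.e.

If $t=\Lambda$, then Lemma~\ref{lem:smooth} and Proposition~\ref{prop:relaxed} give a map in $\Hc^+$ with $u\le\Lambda$. Lemma~\ref{lem:critical} shows that it is a minimizer in $\Hc$, and that all minimizers are taut.

If $t>\Lambda$, there are smooth maps in $\Hc$ with $u<t$. The condition $d\phi=0$ has codimension four, so by transversality each of them has $C^1$-small perturbations with $d\phi\ne0$ everywhere. Lemma~\ref{lem:convint} applies to these. This proves parts (1)--(3) of Theorem~\ref{thm:closed}.

Theorem~\ref{thm:exist} is the case $\lam=1$, since taut maps of closed surfaces are Lipschitz by Proposition~\ref{prop:taut}. \qed

\section{Exact solutions}\label{sec:exact}
In this section we prove Theorem~\ref{thm:exact}.

\subsection{The round sphere}
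Let $K^{1/2}$ be the square root of the canonical bundle of $\M$; it has degree $-1$. After conjugating one of its components, a spinor is a pair $\psi=(\psi_1,\psi_2)\sqrt{dz}$ of sections of $K^{1/2}$, with $|\psi|^2=(|\psi_1|^2+|\psi_2|^2)/\rho$. For a real function $\mu$, the equation $D\psi=\mu\psi$ takes the form familiar from the spinor representation of surfaces \cite{Fr}:
\begin{equation}\label{eq:dirac}
\partial_{\bar z}\psi_1=-U\bar\psi_2,\qquad\partial_{\bar z}\psi_2=U\bar\psi_1,\qquad U=\mu\rho/2 .
\end{equation}
On $\N$ we use the stereographic coordinate, so $\tau=2/(1+|\zeta|^2)$ and $\Gamma=-2\bar\zeta/(1+|\zeta|^2)$.

\begin{lemma}\label{lem:spinor}
\begin{enumerate}
\item Let $\mu>0$ be smooth, and let $\psi\not\equiv0$ solve $D\psi=\mu\psi$. Then there is a map $\phi\in W^{1,4}(\M,\N)$ with $\deg\phi\ge1$ and $u_\phi=2\mu$.
\item Let $\phi$ be taut and of degree one. Then there is a smooth spinor with $2D\psi=u_\phi\psi$ and $|\psi|^2=|P|$.
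\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $\phi$ by $\bar f=\psi_2/\psi_1$. By \eqref{eq:dirac}, $\overline{f_z}=U(|\psi_1|^2+|\psi_2|^2)/\psi_1^2$, which gives $u_\phi=4U/\rho=2\mu$. The same computation works for $1/f$.

By the Carleman similarity principle \cite[Section 2.3]{McS}, near any point $\psi=z^m\tilde\psi$, where $m\ge0$, $\tilde\psi\in W^{1,4}$ and $\tilde\psi(0)\ne0$. So $\phi$ extends across the zeros of $\psi$ as a $W^{1,4}$ map. The lines $\C(1,\bar f)$ form a bundle $\mathcal L$ of degree $\deg\phi$. The spinor $\psi$ is a section of $K^{1/2}\otimes\mathcal L$ whose zeros have positive index. Hence $\deg\phi-1\ge0$.

(2) By Proposition~\ref{prop:taut}, $\phi$ and $P$ are smooth, and $P$ has no zeros. The expression
\[
\frac{2p\,dz}{(1+|f|^2)^2}\,(1,\bar f)\otimes(1,\bar f)
\]
defines a nowhere vanishing smooth section of $(K^{1/2}\otimes\mathcal L)^2$. This includes the points where $f=\infty$, because $p$ becomes $-p/f^2$ in the coordinate $1/f$. Since $\M$ is simply connected, this section is $\psi\otimes\psi$ for some $\psi$. Thus
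\[
\psi_1^2=\frac{2p}{(1+|f|^2)^2},\qquad\psi_2=\bar f\psi_1,\qquad|\psi|^2=|P| .
\]
Put $U=u_\phi\rho/4$. By \eqref{eq:taut}, $f_z$ is a positive multiple of $p$, so $\overline{f_z}=U(1+|f|^2)\bar\psi_1/\psi_1$. Using \eqref{eq:hol},
\[
\partial_{\bar z}\psi_1=-\frac{f\,\overline{f_z}}{1+|f|^2}\,\psi_1=-U\bar\psi_2,\qquad
\partial_{\bar z}\psi_2=\overline{f_z}\,\psi_1-U|f|^2\bar\psi_1=U\bar\psi_1 .
\]
This proves \eqref{eq:dirac} on the dense set where $f\ne\infty$, and hence everywhere.
\end{proof}

Apply part (1) to a first eigenspinor. By \eqref{eq:monotone} we get $e_1(2\mu_1)=0$, so $\Lambda\le2\mu_1$. Also $\Lambda>0$, since $\int u^2\ge4V_\N$ in degree one. Part (2), applied to a minimizer at the critical scale, shows that $\Lambda/2$ is an eigenvalue of $D$. Hence $\Lambda=2\mu_1$.

Let $t<\Lambda$. By part (1) and \eqref{eq:monotone}, every non-zero solution of $2D\psi=(t+|\psi|^2)\psi$ satisfies $\int|\psi|^4\ge e_1(t)$. Part (2), applied to a minimizer with $P$ normalized so that $\kappa=1$, gives a solution for which equality holds. The formula for the energy follows from \eqref{eq:split}.

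\subsection{Flat tori}
Lift $\phi\in\Hc$ to a map $f:\C\to\C$. The mean of $f_z$ over a fundamental domain $T$ is $\alpha$. For $t\le2\alpha/\rho_0$, Jensen's inequality gives
\[
\int_\M(u_\phi-t)^2=\int_T(2|f_z|-t\rho)^2\,dx\,dy\ge|T|\,(2\alpha-t\rho_0)^2 .
\]
Equality holds if and only if $2f_z=2\alpha+t(\rho-\rho_0)$. Up to a constant, the only solution of this equation in $\Hc$ is $\alpha z+\beta\bar z+2t\varphi_{\bar z}$, which is the stated map. The minimum vanishes at $t=2\alpha/\rho_0$, and is positive for smaller $t$. By Theorem~\ref{thm:closed}, $\Lambda=2\alpha/\rho_0$.

\subsection{Disks in the plane}
Let $\M$ be the unit disk with metric $\rho^2|dz|^2$. With Euclidean $L^2$ norms,
\[
V_\M E(f)=\min_{|R|=\rho}2\big(\|f_z-R\|^2+\|f_{\bar z}\|^2\big).
\]
Write $f=f_0+h_1+\bar h_2$, where $f_0\in W^{1,2}_0$ and $h_1,h_2$ are holomorphic. The operator $\partial_z$ maps $W_0^{1,2}$ onto the orthogonal complement of the holomorphic functions, and $\|\partial_zf_0\|=\|\partial_{\bar z}f_0\|$. Decompose $R=R_0+R_1$ accordingly, with $R_1$ holomorphic. The expression in parentheses equals
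\[
\|h_1'-R_1\|^2+\|h_2'\|^2+\|\partial_zf_0-R_0\|^2+\|\partial_zf_0\|^2 .
\]
For fixed $R$, its minimum is $\frac12\|R_0\|^2$ over all $f$, and $\|R_0\|^2$ over holomorphic $f$. Taking the infimum over $R$ completes the proof. The same factor governs the optimal rigidity constant in the whole plane \cite{LM}. \qed

\section{Optimal embeddings}\label{sec:emb}
Let $\M,\N$ be closed and diffeomorphic. By the area formula, a map in $\Lippi(\M,\N)$ has degree $0$ or $1$. In degree $0$ we have $E^\lam\ge1$, by \eqref{eq:split}. A bounded subset of $W^{1,2}$ meets only finitely many classes of degree one. Hence $\lam_*$ is well defined, and $E^\lam$ has a minimizer among all maps of degree one.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
A minimizer of degree one at the scale $\lam_*$ has $u=1/\lam_*$. By \eqref{eq:alg},
\[
V_\M/\lam_*^2=4V_\N+\int v^2 .
\]
This gives the inequality. In the case of equality $v=0$, so the minimizer is holomorphic, has degree one, and has constant $u$. It is therefore a homothetic diffeomorphism. Conversely, such a diffeomorphism has $u^2=4V_\N/V_\M$, which forces equality. The last assertion follows from Theorem~\ref{thm:closed}(4) and the remarks above.
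\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bilip}]
Apply Lemma~\ref{lem:convint} with $t=1/\lam$. The maps $\phi_0\circ\chi_k$ are equi-Lipschitz diffeomorphisms whose Jacobians are at least $\min J\phi_0>0$. So their inverses are equi-Lipschitz too, and the limit $\phi$ is a bi-Lipschitz homeomorphism. Since $\lam u_\phi=1$, we have $\lam^2V_\N/V_\M\le1/4$, and \eqref{eq:split} gives $E^\lam(\phi)=F(\lam^2V_\N/V_\M)$. If $J\phi_0$ is constant, then so is $J\phi$. The singular values then have a constant sum and a constant product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Let $\g_k\to\h$ smoothly, and put $\M_k=(S,\g_k)$. Let $\phi_k$ minimize $E^{\lam_k}$ among maps of degree one, where $\lam_*(\M_k,\N)\le\lam_k\le1$. We claim that a subsequence converges in $C^1$ to an isometry.

\emph{Convergence in $W^{1,2}$.} The identity $\M_k\to\N$ has $u\le c_k$, where $c_k\to2$. Thus $t_k=1/\lam_k$ lies in $[1,c_k]$. By Theorem~\ref{thm:closed}, $\phi_k$ is smooth and taut at level $t_k$, and it minimizes $\bar E_{t_k}$ in its class.

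Write $u_k,v_k$ for $u_{\phi_k},v_{\phi_k}$, and $\avg{\cdot}$ for the mean over $\M_k$. Comparison with the identity gives
\[
\avg{(u_k-t_k)^2}\le(c_k-t_k)^2 .
\]
Indeed, the left side is the least value of $I_{t_k}/V_{\M_k}$ in degree one, because $\lam_k$ is at least the critical scale of every class of that degree. In particular $\avg{u_k}\le c_k$. Expanding the square and using $\avg{u_k^2}=4V_\N/V_{\M_k}+\avg{v_k^2}$, we obtain
\[
\avg{v_k^2}+2t_k\big(c_k-\avg{u_k}\big)\le c_k^2-4V_\N/V_{\M_k}\longrightarrow0 .
\]
Hence $\avg{v_k^2}\to0$, $\avg{u_k}\to2$ and $\avg{u_k^2}\to4$. By \eqref{eq:alg}, $\dist(d\phi_k,\SO)\to0$ in $L^2$, and this remains true with $\g_k$ replaced by $\h$. By the rigidity theorem of \cite{KMS}, such a sequence has a subsequence converging in $W^{1,2}$ to a smooth isometric immersion $\phi$. It has degree one, so it is an isometry.

\emph{Convergence in $C^1$.} Use conformal charts for $\g_k$ that converge smoothly. By the strong convergence, \eqref{eq:morrey} holds with $r_0$ independent of $k$. So the maps $\phi_k$ are bounded in $C^\gamma$.

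Normalize the sections in \eqref{eq:taut} by $\|P_k\|_{L^2}=1$. Then $\kappa_k^2=I_{t_k}(\phi_k)$ is bounded. By Lemma~\ref{lem:similar}, locally $p_k=e^{s_k}w_k$, with $s_k$ bounded in $C^\gamma$ and $w_k$ holomorphic and bounded in $L^2$. A subsequence of $P_k$ therefore converges uniformly to a non-zero section of $L_\phi$ of the same local form. The zeros of this section have positive index and $L_\phi$ has degree zero, so it has no zeros.

Thus $|P_k|$ is bounded below. By \eqref{eq:tautloc} and Schauder estimates, $\phi_k$ is bounded in $C^{1,\gamma}$. This proves the claim.

\emph{Conclusion.} By the claim, if $\g$ is close enough to $\h$ and $\lam_*\le\lam\le1$, then all minimizers of degree one are smooth diffeomorphisms. Their energy is less than $1$, because that of the identity is close to $2(1-\lam)^2$ and $\lam_*$ is close to $1/2$. So they are exactly the minimizers in $\Lippi(\M,\lam\N)$.

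For $\lam<\lam_*$, apply Proposition~\ref{prop:bilip}, taking for $\phi_0$ a minimizer at the scale $\lam_*$. The resulting homeomorphism has energy $1-2\lam^2V_\N/V_\M$. By \eqref{eq:split}, this is the least possible value in degrees $0$ and $1$.
\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Injectivity}
When the minimizers of degree one fold, the constraint $J\phi\ge0$ is active. It introduces a Lagrange multiplier, and $P$ is no longer expected to be holomorphic. We do not know whether $E_{\M,\N}$ is attained in this situation. It would also be useful to have curvature conditions that exclude folding. For example, is every minimizer at or above the critical scale a diffeomorphism when $\M$ is a convex surface and $\N$ is round?

\paragraph{Hyperbolic surfaces}
Theorem~\ref{thm:closed} attaches to any two marked hyperbolic surfaces a number $\Lambda\ge2$, which equals $2$ only when they coincide, and a smooth extremal map with $u\equiv\Lambda$. This map is analogous to the Teichm\"uller map, with the ratio of the singular values replaced by their signed sum. We do not know whether it is unique, or whether $\Lambda$ has a spectral description as it does for the sphere.

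\paragraph{Other energies}
Our proofs depend on \eqref{eq:split}, which expresses the energy through $|\partial\phi|$ and the Jacobian integral alone. This identity has no direct counterpart for $\dist^p(\cdot,\SO)$ with $p\ne2$, or in higher dimensions, and our method does not give existence there.

\end{document}
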